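\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\K}{\mathbb{K}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\term}{term}
\DeclareMathOperator{\supp}{sup}
\DeclareMathOperator{\homp}{hom}

\title{An Elementary Proof of the Depth Hierarchy\\ for Symmetric Algebraic Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dawar, Dwivedi, Pago and Seppelt (2026) proved that matrix-symmetric algebraic
circuits form a strict hierarchy by depth: the homomorphism polynomial of the
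full $n$-ary tree of depth $\Delta$ has polynomial-size circuits of support
depth $\Delta+1$, but needs orbit size $n^{\Omega(\log n)}$ at support depth
$\Delta$. We give a short proof of their theorem. It evaluates the circuit at
one explicit matrix and shows, by a single induction on the gates, that the
result is a constant. Beyond basic algebra, it uses only Newton's identities
and the simplicity of the alternating groups. The same argument raises the
lower bound to $2^{\Omega(n^{1/\Delta})}$.
\end{abstract}

\section{Introduction}

An algebraic circuit in the entries of an $n\times n$ matrix is
\emph{matrix-symmetric} if every permutation of the rows and of the columns
lifts to an automorphism of the circuit. This restriction brings strong lower
bounds within reach. Dawar and Wilsenach~\cite{DW20} proved an exponential one
for the permanent. Later work described the power of such circuits through
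homomorphism polynomials~\cite{DaPS26} and separated symmetric formulas, skew
circuits and general circuits~\cite{DwPS26}. These bounds concern the
\emph{orbit size}, the largest number of gates that the symmetries carry into
one another, which is at most the size.

Recently, Dawar, Dwivedi, Pago and Seppelt~\cite{DDPS26} showed that each
additional level of depth makes symmetric circuits more powerful. The measure
for which their result is sharp is \emph{support depth}, which counts only
those wires along which a row or column index is eliminated. Their proof, the
only previous one we know of, combines a graph-theoretic description of all
shallow symmetric circuits with the theory of homomorphism
indistinguishability. The purpose of this paper is to prove the hierarchy
directly.

\subsection{Results}

Let $T_{\Delta,n}$ be the rooted tree in which all inner vertices have $n$
children and all leaves are at distance $\Delta$ from the root. As in
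\cite{DDPS26}, the hard polynomial is its homomorphism polynomial
$\homp_{T_{\Delta,n},n}$. For $\Delta=1$, this is $\sum_i(\sum_j x_{ij})^n$.

\begin{theorem}\label{thm:informal}
Fix $\Delta\ge1$.
\begin{enumerate}
\item Matrix-symmetric circuits for $\homp_{T_{\Delta,n},n}$ whose depth, or
merely support depth, is at most $\Delta$ have orbit size
$2^{\Omega(n^{1/\Delta})}$.
\item The same polynomial has matrix-symmetric circuits of support depth
$\Delta+1$, depth $2\Delta+2$ and size $O(n^3)$.
\end{enumerate}
\end{theorem}

This implies \cite[Theorem~1.1]{DDPS26}, where the bounds are
$n^{\Omega(\log n)}$ and $O(n^{\Delta+2})$. Theorem~\ref{thm:main} gives explicit
bounds. From these, Corollary~\ref{cor:ddps} recovers the precise form of the
hierarchy, \cite[Theorem~3.1]{DDPS26}, for all $\Delta\ge1$ and $n\ge20$ and
with the same constants. We do not reprove the other results of~\cite{DDPS26},
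such as the characterisation of shallow circuits or the hierarchy at
polylogarithmic depth.

\subsection{Techniques}

The lower bound in~\cite{DDPS26} has three stages. The classification of
subgroups of small index in $\Sym_n$ \cite[Theorem~5.2B]{DM96} bounds the
supports of the gates. A calculus of labelled graphs then turns the circuit
into a linear combination of homomorphism polynomials whose patterns have
shallow tree decompositions. Finally, CFI graphs~\cite{CFI92},
oddomorphisms~\cite{Rob22} and a lifting argument for minors show that no such
combination equals the hard polynomial. We replace the first stage by a
commutator computation, and the other two by the following argument.

\paragraph{Evaluation at one matrix.}
Take the smaller tree $H=T_{\Delta,b}$ and a variable $z_e$ with $z_e^2=0$ for
each of its edges. We write down a matrix $M$ in these variables in which each
vertex of $H$ owns a block of indices. Rotating the block of a vertex of degree
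$d$ multiplies the variables at that vertex by a primitive $d$-th root of
unity. A monomial that is invariant under all rotations in a subtree therefore
contains either all variables of the subtree or none.

Now let $g$ be a gate fixed by these rotations. By induction, the value of each
child of $g$ misses some variable of the subtree. The power sums of these
values are invariant, so they miss all variables of the subtree. By Newton's
identities, so does the value of $g$. At the output gate, this says that the
circuit evaluates to a constant, which the hard polynomial does not.

A CFI gadget for a vertex of degree $d$ has $2^{d-1}$ vertices, and this
confines~\cite{DDPS26} to $b\le\log_2 n$. Our blocks have $2d$ indices, so $b$
can be of order $n^{1/\Delta}$. This accounts for the better bound.

\paragraph{Origins of the ideas.}
Supports of gates are a standard tool~\cite{AD17,DW20}, and support depth was
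introduced in~\cite{DwPS26}. Passing to one of $b$ disjoint subtrees that a
small set fails to meet is the argument of Bhargav, Chen, Curticapean and
Dwivedi~\cite{BCCD25}, which also underlies the notion of richness
in~\cite{DDPS26}. The treatment of product gates by power sums is taken
from~\cite{DDPS26}. Blocks with local symmetries are the principle of the CFI
construction, and the constant entries of $M$ play the part of the filled-in
non-edges in~\cite{DDPS26}. Roots of unity whose order is the degree of a
pattern vertex were used by Kane, Mehlhorn, Sauerwald and Sun~\cite{KMSS12} to
count subgraphs in data streams. Rossman~\cite{Ros19} and Pago~\cite{Pag26} give
direct inductive lower bounds for symmetric Boolean models. The commutator
computation is in the spirit of Bochert's bound for primitive groups
(see~\cite{DM96}), and we claim no novelty for the resulting
Lemma~\ref{lem:index}.

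\subsection{Future work}

We do not know whether the exponent $1/\Delta$ in Theorem~\ref{thm:informal} is
optimal for $\Delta\ge2$. Positive characteristic is also left open by our
method, which needs characteristic zero both for Newton's identities and for
the non-vanishing of one coefficient.

\section{Preliminaries}

All definitions agree with those of~\cite{DDPS26}. Throughout, $\K$ is a field
of characteristic zero. For $U\subseteq[n]=\{1,\dots,n\}$, the group
$\Alt(U)\le\Sym_n$ consists of the even permutations that move only points
of~$U$.

\subsection{Circuits, matrix symmetry and orbit size}

Circuits have one output gate, sum and product gates of arbitrary fan-in, and
input gates with distinct labels, each a constant or a variable $x_{ij}$ with
$i,j\in[n]$. Every gate has a path to the output. Parallel wires are allowed,
so the children of a gate form a multiset. \emph{Size} counts gates and wires,
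and \emph{depth} is the length of a longest path. We write $p_g$ for the
polynomial computed at the gate $g$.

The group $\Gamma_n=\Sym_n\times\Sym_n$ acts on the variables by
$(\sigma,\tau)x_{ij}=x_{\sigma(i)\tau(j)}$. A circuit is
\emph{matrix-symmetric} if, for each $\gamma\in\Gamma_n$, some automorphism of
the circuit acts on the input gates as $\gamma$ does. Its \emph{orbit size} is
the size of a largest orbit of gates under the group of all these automorphisms.

\subsection{Rigid circuits, supports and support depth}

Define the \emph{term} of an input gate to be its label, and the term of an
internal gate to be its label together with the multiset of the terms of its
children. The \emph{rigidification} $C^*$ of a circuit $C$ has one gate for each
term occurring in $C$, with the label and children that the term prescribes. It
computes the same polynomial at the same depth. The group $\Gamma_n$ acts on
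terms by renaming variables.

\begin{lemma}\label{lem:rigid}
If $C$ is matrix-symmetric, then renaming variables makes $\Gamma_n$ act on
$C^*$ by automorphisms, and no other automorphism of $C^*$ extends an element of
$\Gamma_n$. This action fixes the output and satisfies
$p_{\gamma g}=\gamma p_g$. The orbit size of $C^*$ is at most that of $C$.
\end{lemma}
\begin{proof}
If an automorphism $\alpha$ of $C$ extends $\gamma$, then
$\term(\alpha g)=\gamma\term(g)$ by induction on $g$. Thus $\Gamma_n$ permutes
the gates of $C^*$, and $\term$ maps each orbit of $C$ onto an orbit of $C^*$.
The same identity, applied to $C^*$, gives uniqueness. The output is the only
gate without a parent, so it is fixed, and $p_{\gamma g}=\gamma p_g$ is
immediate.
\end{proof}

A set of rows and columns is a \emph{support} of a gate $g$ of $C^*$ if its
pointwise stabiliser in $\Gamma_n$ fixes $g$. Let $S$ and $S'$ be supports of
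size less than $n/2$. Some row and some column lie outside $S\cup S'$, so the
pointwise stabilisers of $S$ and $S'$ generate that of $S\cap S'$, which is
hence a support too. A gate with a support of size less than $n/2$ therefore
has a unique support $\supp(g)$ of minimum size, and
$\supp(\gamma g)=\gamma\supp(g)$.

We say that $C^*$ has \emph{small supports} if every gate has a support of size
less than $n/2$. In that case, a wire from a child $h$ to its parent $g$ is
\emph{support-changing} if $\supp(h)\not\subseteq\supp(g)$. If $C^*$ does not
have small supports, every wire counts as support-changing. Let $\sd(g)$ be the
largest number of support-changing wires on a path from an input to $g$. The
\emph{support depth} of $C$ is the value of $\sd$ at the output of $C^*$. It
never exceeds the depth, and it equals the depth when supports are not small.

\subsection{Homomorphism polynomials}

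For a bipartite multigraph $F$ with a fixed row side and column side, let
\[
  \homp_{F,n}=\sum_{\varphi\colon V(F)\to[n]}\ \prod_{st\in E(F)}
  x_{\varphi(s)\varphi(t)},
\]
where each edge $st$ is written with its row end first. We put the root of
$T_{\Delta,n}$ on the row side. The other choice transposes the variables and
affects none of the results.

\section{The depth hierarchy}

We prove the following explicit form of Theorem~\ref{thm:informal}.

\begin{theorem}\label{thm:main}
Let $\Delta\ge1$.
\begin{enumerate}
\item Let $b\ge2$ and $n\ge8b^\Delta$ be integers, and let $F$ be a bipartite
multigraph with a subgraph $T_{\Delta,b}$. A matrix-symmetric circuit of support
depth at most $\Delta$ for $\homp_{F,n}$ has orbit size at least
$\lfloor n/b\rfloor^{b}$.
\item For $n\ge20$, the polynomial $\homp_{T_{\Delta,n},n}$ has a
matrix-symmetric circuit of support depth $\Delta+1$, depth $2\Delta+2$, orbit
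size at most $n^2$ and size at most $2\Delta n^3$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:informal} follows by taking $F=T_{\Delta,n}$ and
$b=\lfloor(n/8)^{1/\Delta}\rfloor$, since then $\lfloor n/b\rfloor^b\ge8^b$. A
smaller $b$ already gives the original statement.

\begin{corollary}[{\cite[Theorem~3.1]{DDPS26}}]\label{cor:ddps}
Let $\Delta\ge1$ and $n\ge20$. At support depth at most $\Delta$,
matrix-symmetric circuits for $\homp_{T_{\Delta,n},n}$ need orbit size, and so
size, at least $n^{\log_2n-\Delta\log_2\log_2n-3}$. At support depth $\Delta+1$,
there is one of depth at most $2\Delta+3$, orbit size at most $n^2$ and size at
most $13n^{\Delta+2}$.
\end{corollary}
\begin{proof}
The upper bound holds because $\Delta\le n^{\Delta-1}$. For the lower bound, put
$L=\log_2n$ and $\ell=\log_2L$. There is nothing to prove unless
$L-\Delta\ell-3>0$, that is, $n>8L^\Delta$. Then Theorem~\ref{thm:main} applies
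with $b=\lfloor L\rfloor$ and gives orbit size at least
\[
  \Bigl(\frac n{2L}\Bigr)^{L-1}=2^{(L-\ell-1)(L-1)}\ge n^{L-\ell-2}
  \ge n^{L-\Delta\ell-3}. \qedhere
\]
\end{proof}

The second part of Theorem~\ref{thm:main} is the usual recursion over a tree,
which we check in Appendix~\ref{app:upper}. The rest of this section proves the
first part. Fix $\Delta,b,n,F$ as in its statement and put
$m=\lfloor n/b\rfloor\ge8$. Suppose, for a contradiction, that
\begin{quote}
$C$ is a matrix-symmetric circuit for $\homp_{F,n}$ of support depth at most
$\Delta$ and orbit size less than $m^b$.
\end{quote}
By Lemma~\ref{lem:rigid}, we may assume $C=C^*$. After extending the field, we
may assume that $\K$ is algebraically closed. From now on, $\sigma\in\Sym_n$
acts on $C$ as $(\sigma,\sigma)$.

\subsection{Free sets}

We first show that, among any $b$ disjoint sets of $m$ indices, each gate is
indifferent to one. This rests on a fact about permutation groups.

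\begin{lemma}\label{lem:index}
Let $U_1,\dots,U_b\subseteq[n]$ be pairwise disjoint sets of size $m\ge5$. A
subgroup $G\le\Sym_n$ that contains none of the groups $A_i=\Alt(U_i)$ has index
at least $m^b$.
\end{lemma}
\begin{proof}
Let $A=A_1\times\dots\times A_b$. As $[A:G\cap A]\le[\Sym_n:G]$, it suffices to
bound $[A:G]$ for $G\le A$. Let $L_i$ and $L_i'$ be the projections to $A_i$ of
$G\cap(A_1\times\dots\times A_i)$ and of $G\cap(A_i\times\dots\times A_b)$. The
first projection has kernel $G\cap(A_1\times\dots\times A_{i-1})$, so
$|G|=\prod_i|L_i|$. Likewise $|G|=\prod_i|L_i'|$, and therefore
\[
  [A:G]^2=\prod_{i=1}^b\,[A_i:L_i]\,[A_i:L_i'].
\]
We show that each of the $b$ factors is at least $m^2$. Being simple, $A_i$ acts
faithfully on the cosets of any proper subgroup, whose index is thus at least
$m$. This settles the case that $L_i$ and $L_i'$ are both proper.

Otherwise, say, $L_i=A_i$. The commutator of an element of
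$A_1\times\dots\times A_i$ and an element of $A_i\times\dots\times A_b$ is the
commutator of their $i$-th components. Hence $G$ contains the commutator
subgroup $[L_i,L_i']=[A_i,L_i']$, which is normal in $A_i$. It is not all of
$A_i$, so it is trivial. Then $L_i'$ is central in $A_i$ and hence trivial, and
the factor equals $m!/2\ge m^2$.
\end{proof}

If $C$ has small supports, call $U\subseteq[n]$ \emph{free} for a gate $g$ when
no element of $U$ occurs in $\supp(g)$, either as a row or as a column. If $C$
does not have small supports, call $U$ \emph{free} for $g$ when $\Alt(U)$
fixes~$g$.

\begin{lemma}\label{lem:free}
The set $[n]$ is free for the output. Moreover, for every gate $g$:
\begin{enumerate}
\item If $U$ is free for $g$, then $\Alt(U)$ fixes $g$.
\item If $U$ is free for $g$ and the wire from a child $h$ to $g$ is not
support-changing, then $U$ is free for $h$.
\item Among any $b$ pairwise disjoint $m$-subsets of $[n]$, one is free for $g$.
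\end{enumerate}
\end{lemma}
\begin{proof}
All but the last item are immediate from the definitions, as $\Gamma_n$ fixes the
output. If supports are not small, the last item is Lemma~\ref{lem:index}
applied to the stabiliser of $g$ in $\Sym_n$, whose index is less than $m^b$.

If supports are small, let $S(g)\subseteq[n]$ be the set of indices occurring in
$\supp(g)$, and let $s=|S(g)|<n/2$. Since $S(\sigma g)=\sigma S(g)$, the orbit
of $g$ has at least $\binom ns$ elements. For $s\ge b$, this would be at least
$\binom nb\ge(n/b)^b\ge m^b$. So $s<b$, and $S(g)$ misses one of the $b$ sets.
\end{proof}

\subsection{A matrix with local symmetries}

Let $H=T_{\Delta,b}$. For $v\in V(H)$, let $d_v$ be its degree, $H_v$ the subtree
rooted at $v$, and $E_v$ the non-empty set of edges of $H$ with at least one end
in $H_v$. The \emph{height} of $v$ is the depth of $H_v$. We work in the
commutative $\K$-algebra
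\[
  R=\K[z_e:e\in E(H)]\,/\,(z_e^2:e\in E(H)),
\]
which has the basis of monomials $z^D=\prod_{e\in D}z_e$ for $D\subseteq E(H)$.

Choose pairwise disjoint \emph{blocks} $B_v\subseteq[n]$ of size $2d_v$ for
$v\in V(H)$. This is possible because
\[
  \sum_v2d_v=4(b+b^2+\dots+b^\Delta)<8b^\Delta\le n.
\]
Label the indices $i\in B_v$ by elements $\omega_i\in\K$ so that they form two
copies of the set of $d_v$-th roots of unity. The remaining indices form one
more block $B_*$ and are labelled $\omega_i=1$. Put $z_{uv}=0$ whenever
$u,v\in V(H)\cup\{*\}$ do not form an edge of $H$, and define the symmetric
matrix $M\in R^{n\times n}$ by
\[
  M_{ij}=1+\omega_i\,\omega_j\,z_{uv}\qquad(i\in B_u,\ j\in B_v).
\]

For $v\in V(H)$, fix a primitive $d_v$-th root of unity $\zeta_v$. Let
$\sigma_v\in\Alt(B_v)$ rotate both copies in $B_v$ by $\zeta_v$. It is even
because it consists of two cycles of the same length. Let $\theta_v$ be the
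$\K$-algebra automorphism of $R$ that multiplies $z_e$ by $\zeta_v$ if $e$ is
incident with $v$, and fixes the other variables. By construction,
\begin{equation}\label{eq:rotate}
  M_{\sigma_v(i)\sigma_v(j)}=\theta_v(M_{ij})\qquad\text{for all }i,j\in[n].
\end{equation}

\begin{lemma}[All or none]\label{lem:all}
Let $y\in R$ be fixed by $\theta_u$ for every vertex $u$ of $H_v$. Then each
monomial $z^D$ occurring in $y$ satisfies $E_v\subseteq D$ or
$E_v\cap D=\emptyset$.
\end{lemma}
\begin{proof}
The map $\theta_u$ multiplies $z^D$ by $\zeta_u^{\deg_D(u)}$, where
$0\le\deg_D(u)\le d_u$. So at each vertex $u$ of $H_v$, the set $D$ contains all
incident edges or none. As $H_v$ is connected, the same alternative holds at all
its vertices.
\end{proof}

\begin{lemma}\label{lem:nonconstant}
The element $\homp_{F,n}(M)$ of $R$ does not lie in $\K$.
\end{lemma}
\begin{proof}
Group the maps $V(F)\to[n]$ by the block $\psi(s)$ into which they send each
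vertex $s$, and multiply out the entries of $M$. This gives
\[
  \homp_{F,n}(M)=\sum_{\psi\colon V(F)\to V(H)\cup\{*\}}\ \sum_{D\subseteq E(F)}
  \Bigl(\prod_{st\in D}z_{\psi(s)\psi(t)}\Bigr)
  \prod_{s\in V(F)}\Bigl(\sum_{i\in B_{\psi(s)}}\omega_i^{\deg_D(s)}\Bigr).
\]
Each innermost sum is $|B_{\psi(s)}|$ or $0$. So every summand is a non-negative
integer multiple of a monomial, and nothing cancels. Regard $H$ as a subgraph of
$F$, take $D=E(H)$, and let $\psi$ be the identity on $V(H)$ and send all other
vertices to the root. Then $\omega_i^{\deg_D(s)}=1$ throughout, so this summand
is a positive multiple of $z^{E(H)}$. As $\K$ has characteristic zero, the
coefficient of $z^{E(H)}$ is non-zero.
\end{proof}

\subsection{Induction on the circuit}

To each $v\in V(H)$ we assign a set $U_v\subseteq[n]$ that contains the blocks of
all vertices of $H_v$. For the root, take $U_v=[n]$. The subtrees at the $b$
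children of an inner vertex occupy disjoint sets of indices of one common size,
which is at most $m$ because they fit into $[n]$. Since $bm\le n$, we can enlarge
them to $b$ pairwise disjoint sets of size exactly $m$. These are the sets $U_w$
of the children $w$.

Write $\val(g)=p_g(M)\in R$ for the value of a gate at $M$. Let $R_v\subseteq R$
be the subalgebra spanned by the monomials $z^D$ with $D\cap E_v=\emptyset$.

\begin{lemma}\label{lem:induction}
If $U_v$ is free for a gate $g$ and $v$ has height at least $\sd(g)$, then
$\val(g)\in R_v$.
\end{lemma}
\begin{proof}
We use induction on $g$, for all $v$ at once. By Lemma~\ref{lem:free}(1), the
group $\Alt(U_v)$ fixes $g$.

\emph{Input gates.} Constants lie in $R_v$. If $g=x_{ij}$, then $\Alt(U_v)$ fixes
$i$ and $j$, so $i,j\notin U_v$ as $|U_v|\ge3$. Neither index lies in the block
of a vertex of $H_v$, and hence $M_{ij}\in R_v$.

\emph{Internal gates.} Let $h_1,\dots,h_N$ be the children of $g$, listed with
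multiplicity, and consider the power sums
\[
  P_k=\val(h_1)^k+\dots+\val(h_N)^k\qquad(k\ge1).
\]

First, no monomial $z^D$ of $P_k$ has $E_v\subseteq D$. To see this, let $h$ be a
child of $g$. If its wire to $g$ is not support-changing, put $w=v$. Then $U_w$
is free for $h$ by Lemma~\ref{lem:free}(2). If the wire is support-changing, then
$\sd(h)<\sd(g)$, so $v$ is not a leaf. By Lemma~\ref{lem:free}(3), it has a child
$w$ such that $U_w$ is free for $h$. In both cases $w$ has height at least
$\sd(h)$, so $\val(h)\in R_w$ by induction. Thus $\val(h)^k\in R_w$, and all its
monomials avoid the non-empty set $E_w\subseteq E_v$.

Second, $P_k$ is fixed by $\theta_u$ for every vertex $u$ of $H_v$. Indeed,
$\sigma_u\in\Alt(U_v)$ fixes $g$, so it permutes the multiset of children of $g$.
Moreover, $\val(\sigma_uh)=\theta_u(\val(h))$ for every gate $h$, by
Lemma~\ref{lem:rigid} and~\eqref{eq:rotate}.

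Lemma~\ref{lem:all} now gives $P_k\in R_v$ for all $k$. If $g$ is a sum gate,
then $\val(g)=P_1$. If $g$ is a product gate, then Newton's identities express
$\val(g)=\val(h_1)\cdots\val(h_N)$ as a polynomial in $P_1,\dots,P_N$ with
rational coefficients. Either way, $\val(g)\in R_v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Let $g$ be the output of $C$ and $v$ the root of $H$. The set $U_v=[n]$ is free
for $g$, and $v$ has height $\Delta\ge\sd(g)$. By Lemma~\ref{lem:induction},
$\homp_{F,n}(M)=\val(g)\in R_v=\K$. This contradicts
Lemma~\ref{lem:nonconstant}.
\end{proof}

\appendix
\section{The circuit for the upper bound}\label{app:upper}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
\emph{The circuit.}
Let $x^{(t)}_{ij}$ denote $x_{ij}$ if $\Delta-t$ is even and $x_{ji}$ otherwise.
Let $s_{0,j}$ stand for the input gate $1$. For $1\le t\le\Delta$ and
$i,j\in[n]$, introduce the gates
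\[
  q_{t,i,j}=x^{(t)}_{ij}\cdot(s_{t-1,j})^n,\qquad
  s_{t,i}=\sum_{j}q_{t,i,j},\qquad
  r_i=(s_{\Delta,i})^n,\qquad
  \mathrm{out}=\sum_i r_i,
\]
where an $n$-th power is realised by $n$ parallel wires. By induction on $t$, the
polynomial $(s_{t,i})^n$ is the sum defining the homomorphism polynomial of a
depth-$t$ subtree of $T_{\Delta,n}$, restricted to the maps that send its root to
$i$. So the output computes $\homp_{T_{\Delta,n},n}$.

\emph{Depth and size.}
The depth is $2\Delta+2$. Each $t$ contributes $n^2+n$ gates and $n^3+2n^2$ wires.
The inputs and the top two layers contribute $2n^2+2n+2$ further gates and wires.
For $n\ge20$, the total is at most $2\Delta n^3$.

\emph{Symmetry and supports.}
In $q_{t,i,j}$ and $s_{t,i}$, read $i$ as a row if $\Delta-t$ is even and as a
column otherwise, and read $j$ the opposite way. In $r_i$, read $i$ as a row.
Permuting rows and columns then gives automorphisms, so the circuit is
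matrix-symmetric. Distinct gates have distinct terms, so the circuit is its own
rigidification, and by Lemma~\ref{lem:rigid} these are the only automorphisms to
consider. Each gate carries at most two row or column indices and is fixed
exactly when they are. Hence orbits have size at most $n^2$, and $\supp(g)$ is
the set of indices of $g$. It follows that the support-changing wires are those
entering sum gates, and the support depth is $\Delta+1$.
\end{proof}

\end{document}
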